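\documentclass[reqno,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\cexp}{{\hbox{\rm $c$-Exp}}}

\title{A short proof of the stay-away property\\ on multiple products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Figalli, Kim and McCann proved that, on a product of round spheres, optimal maps between densities with positive upper and lower bounds stay away from the cut-locus. We give a short, elementary proof of their theorem for their whole class of costs. It compares the volume of a section of the potential with that of a section of the dual potential, and needs no Alexandrov estimate, John ellipsoid or exposed point. The proof is quantitative: if the map distorts volume by a factor between $\lambda$ and $1/\lambda$, then in a factor of dimension $n_i$ its distance from the antipode is at least a constant times $\lambda^{1/n_i}$. This exponent is sharp. The same comparison also gives injectivity and continuity of the map.
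\end{abstract}

\tableofcontents

\section{Introduction}

Let $M=\Sph^{n_1}_{r_1}\times\ldots\times\Sph^{n_k}_{r_k}$ be a product of round spheres, and let $\mu$, $\nu$ be probability measures on $M$ whose densities lie between two positive constants. We consider costs
$$
c(x,\bar x)=\sum_{i=1}^k f^i\big(\dist_i(x^i,\bar x^i)\big),
$$
the main example being $c=\dist^2/2$. A map $T$ pushing $\mu$ forward to $\nu$ is optimal if it minimizes $\int_M c(x,T(x))\,d\mu(x)$ among such maps. Almost everywhere, $T(x)$ belongs to the $c$-subdifferential $\p^c\phi(x)$ of a $c$-convex potential $\phi$; see \cite{M,V}. The regularity theory begun by Ma, Trudinger and Wang \cite{MTW} requires a smooth cost, whereas $c$ is singular when some component $\bar x^i$ is antipodal to $x^i$. One therefore needs the \emph{stay-away property}: $\p^c\phi(x)$ never meets the cut-locus of $x$.

For one sphere this goes back to Delano\"e and Loeper \cite{DL}, and Loeper \cite{L2} used it to prove regularity. For products it is the main theorem of Figalli, Kim and McCann \cite[Theorem~5.1]{FKM2}. They select a ``cut-exposed'' point of a contact set and build a three-parameter family of sections shrinking to it. An upper and a lower Alexandrov estimate for these sections, both relying on John's lemma, then contradict each other. A uniform distance from the cut-locus follows by compactness, and continuity of $T$ follows from the local theory of \cite{FKM1}.

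For $c=\dist^2/2$ there is now a second route. The recent preprint \cite{O} shows that optimal maps between such densities are bi-H\"older homeomorphisms on every closed connected manifold of dimension at least two satisfying the weak Ma--Trudinger--Wang condition. On products of spheres this implies the stay-away property (see Lemma~\ref{L:antipode} below). That much more general result rests on a companion paper, on Jacobi field estimates near conjugate points, and on a second-order comparison argument.

The purpose of this paper is to prove the theorem of \cite{FKM2} directly from its hypotheses. We work with the nonnegative function
$$
u(x,\bar x)=\phi(x)+\bar\phi(\bar x)+c(x,\bar x),
$$
where $\bar\phi$ is the dual potential. The proof has two steps. First, whenever $u(x,\bar x)\le h$, the sublevel sets of $u(\cdot,\bar x)$ and of $u(x,\cdot)$ at heights of order $h$ have comparable volumes, whether or not $c$ is smooth there. Second, if $\bar x^i=-x^i$, then replacing $x^i$ by $\bar x^i$ preserves the inequality $u\le h$, but shrinks the second volume by a factor of order $h^{n_i}$. Hence $h$ cannot be small. Besides the theorem, this gives the sharp dependence of the distance from the cut-locus on the density bounds. It also shows that the strict maximum principle ({\bf DASM$^+$}) assumed in \cite{FKM2} is not needed.

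Several ingredients have precedents, although we prove all that we use. The structural hypothesis ({\bf convex DASM}) is Kim and McCann's strengthening \cite{KM} of Loeper's maximum principle \cite{L1}. Like L\'eger, Todeschi and Vialard \cite{LTV}, we use it purely as an inequality, without differentiating the cost. Convexity of sections in $c$-exponential coordinates is due to \cite{FKM1} and Liu \cite{Li}, and sections lifted up to the tangent cut-locus are also used in \cite{O}. Shrinking a section to control its gradient image is a device from Caffarelli's theory \cite{Ca}, used in \cite[Lemma~4.1]{FKM2}. In $\R^n$, the comparison of that image with a section of the Legendre transform appears in Jhaveri and Savin \cite[Section~3]{JS}, where it is deduced from an Alexandrov estimate. The elementary inclusion behind our Proposition~\ref{P:comparison} is a curved analogue of one in Collins and Tong \cite[Section~2.2]{CT}. Finally, Lemma~\ref{L:antipode} is a form of an observation in \cite[Section~6.4]{FKM2}, and \eqref{E:four points} is a two-point monotonicity computation of the kind used on one sphere in \cite{DL,L2}. Our contribution is to observe that the volume comparison holds uniformly across the cut-locus, and that it can replace both Alexandrov estimates.

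\medskip
\noindent{\bf Organization of the paper:}
Section~\ref{S:notation} describes the setting. Section~\ref{S:prelim} contains three short lemmas, and Section~\ref{S:comparison} the volume comparison. The main theorem and its consequences are stated in Section~\ref{S:main}, and the theorem is proved in Section~\ref{S:proof}. Section~\ref{S:regularity}, which is not needed for the main theorem, derives injectivity and continuity of optimal maps.

\section{Notation and assumptions}\label{S:notation}

Let $M=M^1\times\ldots\times M^k$, where $M^i=\Sph^{n_i}_{r_i}$ has dimension $n_i\ge1$ and radius $r_i$, and let $n=\sum_i n_i$. The antipode of $x^i\in M^i$ is written $-x^i$, and $|A|$ is the Riemannian volume of a set $A$. The cost is
\begin{equation}\label{E:cost}
c(x,\bar x)=\sum_{i=1}^k c^i(x^i,\bar x^i),\qquad c^i=f^i(\dist_i),
\end{equation}
where each $f^i:\R\to\R$ is smooth and even, with $(f^i)''>0$ and $f^i(0)=0$. It is symmetric, and it is smooth near $(x,\bar x)$ exactly when $\bar x$ lies outside
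$$
\Cut(x)=\{\bar x\in M \mid \bar x^i=-x^i \text{ for some } i\}.
$$
We write $a\lesssim b$ if $a\le Cb$ for a constant $C>0$ depending only on the $n_i$, $r_i$ and $f^i$, and $a\approx b$ if $a\lesssim b\lesssim a$.

Put $R_i=(f^i)'(\pi r_i)$, and let $\tau_i:[0,R_i]\to[0,\pi r_i]$ be the inverse of $(f^i)'$. We identify vectors with covectors. For $x\notin\Cut(\bar x)$, the $i$-th component of $-D_{\bar x}c(x,\bar x)$ has length $(f^i)'(\dist_i(x^i,\bar x^i))$ and points from $\bar x^i$ towards $x^i$. Thus $x\mapsto-D_{\bar x}c(x,\bar x)$ is a diffeomorphism from $M\setminus\Cut(\bar x)$ onto the interior of the convex set
$$
Q_{\bar x}=\{q\in T_{\bar x}M \mid |q^i|\le R_i \text{ for all } i\}.
$$
Its inverse, the \emph{$c$-exponential map}, is given by
$$
(\cexp_{\bar x}\,q)^i=\exp_{\bar x^i}\Big(\tau_i(|q^i|)\frac{q^i}{|q^i|}\Big),
$$
with value $\bar x^i$ if $q^i=0$. This formula defines a continuous map from all of $Q_{\bar x}$ onto $M$, which sends $\p Q_{\bar x}$ to the null set $\Cut(\bar x)$. A \emph{$c$-segment with respect to $\bar x$} is a curve
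$$
x_t=\cexp_{\bar x}\big((1-t)q_0+tq_1\big),\qquad 0\le t\le1,\quad q_0,q_1\in Q_{\bar x}.
$$

\begin{assumption}[\bf convex DASM]\label{A:convex}
For all $\bar x,\bar y\in M$ and every $c$-segment $x_t$ with respect to $\bar x$, the function $t\mapsto c(x_t,\bar x)-c(x_t,\bar y)$ is convex on $[0,1]$.
\end{assumption}

In \cite[Theorem~5.1]{FKM2} this is assumed for each $c^i$. It then holds for $c$ by summation, because the components of a $c$-segment are $c^i$-segments. The cost $\dist^2/2$ satisfies it by \cite{KM}.

A function $\phi:M\to\R$ is \emph{$c$-convex}, with dual $\bar\phi:M\to\R$, if
\begin{equation}\label{E:dual}
\phi(x)=\sup_{\bar x\in M}\{-c(x,\bar x)-\bar\phi(\bar x)\},\qquad
\bar\phi(\bar x)=\sup_{x\in M}\{-c(x,\bar x)-\phi(x)\}.
\end{equation}
We associate to such a pair the \emph{gap function}
$$
u(x,\bar x):=\phi(x)+\bar\phi(\bar x)+c(x,\bar x)\ge0.
$$
The cost is $R_i$-Lipschitz in the $i$-th component of either variable, and by \eqref{E:dual} so are $\phi$ and $\bar\phi$. Hence
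\begin{equation}\label{E:Lip}
u \text{ is $2R_i$-Lipschitz in $x^i$ and in $\bar x^i$.}
\end{equation}
For $h\ge0$ define the \emph{sections}
$$
Z_h(\bar x):=\{x\in M\mid u(x,\bar x)\le h\},\qquad
\bar Z_h(x):=\{\bar x\in M\mid u(x,\bar x)\le h\}.
$$
They are compact, and nonempty because the suprema in \eqref{E:dual} are attained. For $h>0$ they have positive volume, by continuity of $u$.

The \emph{$c$-subdifferential} $\p^c\phi(x)$ consists of those $\bar x$ for which $x$ minimizes $\phi+c(\cdot,\bar x)$. The minimum value is $-\bar\phi(\bar x)$, so
$$
\p^c\phi(x)=\bar Z_0(x),\qquad\text{and likewise}\qquad \p^c\bar\phi(\bar x)=Z_0(\bar x).
$$
We set $\p^c\phi(A)=\bigcup_{x\in A}\p^c\phi(x)$. This set is compact if $A$ is, since $\{u=0\}$ is compact.

\begin{assumption}[\bf bounds on the $c$-Monge-Amp\`ere measure]\label{A:MA}
For some $\lambda>0$, every Borel set $A\subset M$ satisfies $\lambda|A|\le|\p^c\phi(A)|\le\lambda^{-1}|A|$.
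\end{assumption}

Since $A\subset\p^c\phi(\p^c\bar\phi(A))$, this assumption implies
\begin{equation}\label{E:MA}
|\p^c\phi(A)|\ge\lambda|A|\quad\text{and}\quad|\p^c\bar\phi(A)|\ge\lambda|A|\qquad\text{for all compact } A\subset M.
\end{equation}
Only \eqref{E:MA} will be used; note that it forces $\lambda\le1$. As $c$ and \eqref{E:MA} are symmetric, each statement below remains true when $\phi$ and $\bar\phi$, and hence the two variables of $u$, are exchanged. We call the resulting statement its \emph{dual}.

\section{Preliminary results}\label{S:prelim}

From now on Assumption~\ref{A:convex} is in force.

\subsection{The gap function along $c$-segments}

\begin{lemma}[\bf Two convexity inequalities]\label{L:segment}
Let $x_t$ be a $c$-segment with respect to $\bar x$. For all $t\in[0,1]$ and $\bar y\in M$,
\begin{align}
u(x_t,\bar x)&\le(1-t)\,u(x_0,\bar x)+t\,u(x_1,\bar x),\label{E:convex}\\
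(1-t)\,u(x_0,\bar y)+t\,u(x_1,\bar y)&\le(1-t)\,u(x_0,\bar x)+t\,u(x_1,\bar x)+u(x_t,\bar y).\label{E:transfer}
\end{align}
\end{lemma}

\begin{proof}
The function $t\mapsto u(x_t,\bar x)-u(x_t,\bar y)$ differs by a constant from the one in Assumption~\ref{A:convex}, so it is convex. Therefore
$$
u(x_t,\bar x)+\big[(1-t)\,u(x_0,\bar y)+t\,u(x_1,\bar y)\big]\le(1-t)\,u(x_0,\bar x)+t\,u(x_1,\bar x)+u(x_t,\bar y).
$$
Both terms on the left are nonnegative. Dropping the first gives \eqref{E:transfer}. Dropping the second and choosing $\bar y\in\p^c\phi(x_t)$ gives \eqref{E:convex}.
\end{proof}

\begin{lemma}[\bf The gap is largest at the antipode]\label{L:antipode}
Suppose $\bar x^i=-x^i$. If $z$ differs from $x$ only in the $i$-th component, then $u(z,\bar x)\le u(x,\bar x)$. Dually, if $\bar z$ differs from $\bar x$ only in the $i$-th component, then $u(x,\bar z)\le u(x,\bar x)$.
\end{lemma}

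\begin{proof}
Write $z=\cexp_{\bar x}\,q$. Keep the other components of $q$ fixed, and let the $i$-th run along a diameter of the ball of radius $R_i$ passing through $q^i$. This gives a $c$-segment through $z$ whose endpoints both equal $x$. Now apply \eqref{E:convex}.
\end{proof}

\subsection{Volume in $c$-exponential coordinates}

Fix $\bar x\in M$. For compact $W\subset Q_{\bar x}$, polar coordinates in each factor give
\begin{equation}\label{E:Jacobian}
|\cexp_{\bar x}(W)|=\int_W J(q)\,dq,\qquad
J(q)=\prod_{i=1}^k\tau_i'(|q^i|)\bigg(\frac{r_i\sin\big(\tau_i(|q^i|)/r_i\big)}{|q^i|}\bigg)^{n_i-1}.
\end{equation}

\begin{lemma}[\bf Shrinking a set]\label{L:shrink}
Let $W\subset Q_{\bar x}$ be compact, $q_0\in Q_{\bar x}$ and $0<t\le1$. Then
$$
\big|\cexp_{\bar x}\big((1-t)q_0+tW\big)\big|\gtrsim t^{2n}\,|\cexp_{\bar x}(W)|.
$$
\end{lemma}

\begin{proof}
The function $\tau_i$ maps $[0,R_i]$ onto $[0,\pi r_i]$ with $\tau_i'\approx1$, so $\sin(\tau_i(s)/r_i)\approx s(R_i-s)$. Hence
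$$
J(q)\approx\prod_{i=1}^k(R_i-|q^i|)^{n_i-1}.
$$
By the triangle inequality, $R_i-|(1-t)q_0^i+tq^i|\ge t(R_i-|q^i|)$. Thus $J((1-t)q_0+tq)\gtrsim t^nJ(q)$. The change of variables $q\mapsto(1-t)q_0+tq$ in \eqref{E:Jacobian} contributes another factor $t^n$.
\end{proof}

\section{A volume comparison for dual sections}\label{S:comparison}

In the next estimate the sections are allowed to meet the cut-locus.

\begin{proposition}[\bf Dual sections have comparable volumes]\label{P:comparison}
Assume \eqref{E:MA}. Let $h>0$, $K\ge1$ and $u(x,\bar x)\le h$. Then
$$
\lambda\,|Z_{Kh}(\bar x)|\lesssim K^{2n}\,|\bar Z_{2h}(x)|,\qquad\text{and dually}\qquad
\lambda\,|\bar Z_{Kh}(x)|\lesssim K^{2n}\,|Z_{2h}(\bar x)|.
$$
\end{proposition}

\begin{proof}
Write $x=\cexp_{\bar x}\,q_0$, and let $W\subset Q_{\bar x}$ be the preimage of $Z_{Kh}(\bar x)$ under $\cexp_{\bar x}$. We shrink this section towards $x$ by setting
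$$
t:=\frac1{K+1},\qquad A:=\cexp_{\bar x}\big((1-t)q_0+tW\big).
$$
Each point of $A$ is the point $x_t$ of a $c$-segment with respect to $\bar x$ with $x_0=x$ and $u(x_1,\bar x)\le Kh$. If $\bar y\in\p^c\phi(x_t)$, then $u(x_t,\bar y)=0$, and \eqref{E:transfer} gives
$$
(1-t)\,u(x,\bar y)\le(1-t)h+tKh=2(1-t)h.
$$
Hence $\p^c\phi(A)\subset\bar Z_{2h}(x)$. By \eqref{E:MA} and Lemma~\ref{L:shrink},
$$
|\bar Z_{2h}(x)|\ge\lambda|A|\gtrsim\lambda\,(2K)^{-2n}\,|Z_{Kh}(\bar x)|,
$$
as claimed.
\end{proof}

\section{Stay-away property on multiple products of spheres}\label{S:main}

The following statement contains \cite[Theorem~5.1]{FKM2}.

\begin{theorem}[\bf Stay-away from cut-locus]\label{T:main}
Let $M=\Sph^{n_1}_{r_1}\times\ldots\times\Sph^{n_k}_{r_k}$, and let $c$ be a cost of the form \eqref{E:cost} satisfying Assumption~\ref{A:convex}. Let $\phi$ be a $c$-convex function satisfying Assumption~\ref{A:MA}, or merely \eqref{E:MA}. Then, for each $i$,
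\begin{equation}\label{E:main}
u(x,\bar x)\gtrsim\lambda^{1/n_i}\qquad\text{whenever }\bar x^i=-x^i.
\end{equation}
In particular,
$$
\p^c\phi(x)\cap\Cut(x)=\emptyset\quad\text{and}\quad\p^c\bar\phi(\bar x)\cap\Cut(\bar x)=\emptyset\qquad\forall\,x,\bar x\in M.
$$
\end{theorem}

The proof is in Section~\ref{S:proof}. We first record two consequences.

\begin{corollary}[\bf Uniform distance from cut-locus]\label{C:uniform}
Under the hypotheses of Theorem~\ref{T:main}, every $\bar y\in\p^c\phi(x)$ satisfies $\dist_i(\bar y^i,-x^i)\gtrsim\lambda^{1/n_i}$ for all $i$. Thus
$$
\dist\big(\p^c\phi(x),\Cut(x)\big)\gtrsim\min_i\lambda^{1/n_i}\qquad\forall\,x\in M.
$$
\end{corollary}

\begin{proof}
Let $\bar x$ be obtained from $\bar y$ by replacing $\bar y^i$ with $-x^i$. Since $u(x,\bar y)=0$, \eqref{E:Lip} gives $u(x,\bar x)\le2R_i\dist_i(\bar y^i,-x^i)$. Now apply \eqref{E:main}.
\end{proof}

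\begin{remark}[\bf The exponent is sharp]
Fix $i$ and $L>1$, and put $f=f^i$, $\ell=\pi r_i$, $\e=\ell/(L+1)$. Let $\Theta$ be the increasing homeomorphism of $[0,\ell]$ with slope $L$ on $[0,\e]$ and slope $1/L$ on $[\e,\ell]$. Denote by $\theta$, $\bar\theta$ the distances of $x^i$, $\bar x^i$ from a fixed pole of $M^i$. Let $T:M\to M$ move $x^i$ along its meridian from $\theta$ to $\Theta(\theta)$, and fix the other components.

Set $\phi(x)=g(\theta)$, where $g'(\theta)=f'(\Theta(\theta)-\theta)$. Then
$$
\phi(x)+c(x,\bar x)\ge g(\theta)+f(\bar\theta-\theta),
$$
with equality exactly when $x^i$, $\bar x^i$ share a meridian and the other components agree. The $\theta$-derivative of the right side has the sign of $\Theta(\theta)-\bar\theta$. So $T^{-1}(\bar x)$ is the only minimizer of the left side, which shows that $\phi$ is $c$-convex and $\p^c\phi(x)=\{T(x)\}$.

For $0<\theta<\e$ the Jacobian of $T$ is $L\big(\sin(L\theta/r_i)/\sin(\theta/r_i)\big)^{n_i-1}\in[1,L^{n_i}]$. For $\e<\theta<\ell$ it is the reciprocal of such a number. Hence Assumption~\ref{A:MA} holds with $\lambda=L^{-n_i}$. At $\theta=\e$ we have $\Theta(\theta)=\ell-\e$, so $\dist_i(T(x)^i,-x^i)=2\e\le2\ell\,\lambda^{1/n_i}$.
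\end{remark}

\begin{corollary}[\bf Injectivity and continuity of optimal maps]\label{C:regularity}
Let $M$ and $c$ be as in Theorem~\ref{T:main}, and let $\mu$, $\nu$ be probability measures whose densities lie between two positive constants. Then the optimal map from $\mu$ to $\nu$ is unique up to null sets, and is represented by a homeomorphism of $M$.
\end{corollary}

We prove this in Section~\ref{S:regularity}, without the local theory of \cite{FKM1}. For $C^\alpha$ or $C^\infty$ densities, higher regularity then follows from Liu, Trudinger and Wang \cite{LTW}, exactly as in \cite[Corollary~5.3]{FKM2}. We add nothing to that last step.

\section{Proof of Theorem~\ref{T:main} (Stay-away from cut-locus)}\label{S:proof}

We may take $i=1$. Write $M=M^1\times M'$, where $M'$ is a point of volume one if $k=1$. Let $x=(x^1,x')$ and $\bar x=(\bar x^1,\bar x')$ satisfy $\bar x^1=-x^1$, and fix any $h>u(x,\bar x)$. It suffices to show that $\lambda\lesssim h^{n_1}$. Put
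$$
f:=f^1,\qquad\ell:=\pi r_1,\qquad a:=\frac{f(\ell)}{\ell}>0,\qquad K:=3+\frac{6R_1}{a},
$$
and consider the point
$$
z:=(\bar x^1,x').
$$

\subsection{The section at $z$ is thin}

Let $\bar y=(\bar y^1,\bar y')\in\bar Z_{2h}(z)$, and let $s=\dist_1(\bar x^1,\bar y^1)$, so that $\dist_1(x^1,\bar y^1)=\ell-s$. In the following alternating sum the potentials cancel, and so do the costs on $M'$:
\begin{equation}\label{E:four points}
u(z,\bar y)+u(x,\bar x)-u(x,\bar y)-u(z,\bar x)=f(s)+f(\ell)-f(\ell-s)\ge as.
\end{equation}
The inequality holds because $f(s)\ge0$ and, by convexity, $f(\ell-s)\le(1-s/\ell)f(\ell)$. Since $u(z,\bar y)+u(x,\bar x)\le3h$ and $u\ge0$, we obtain
$$
s\le3h/a\qquad\text{and}\qquad u(x,\bar y)\le3h.
$$
Then \eqref{E:Lip} gives $u\big(x,(\bar x^1,\bar y')\big)\le3h+2R_1s\le Kh$. As $\bar x^1=-x^1$, Lemma~\ref{L:antipode} extends this bound to the whole slice $M^1\times\{\bar y'\}$.

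Let $P$ be the projection of $\bar Z_{2h}(z)$ to $M'$, and let $B\subset M^1$ be the closed ball of radius $3h/a$ about $\bar x^1$. We have shown that
$$
\bar Z_{2h}(z)\subset B\times P\qquad\text{and}\qquad M^1\times P\subset\bar Z_{Kh}(x).
$$
Consequently
\begin{equation}\label{E:thin}
|\bar Z_{2h}(z)|\le\frac{|B|}{|M^1|}\,|\bar Z_{Kh}(x)|\lesssim h^{n_1}\,|\bar Z_{Kh}(x)|.
\end{equation}

\subsection{Final argument}

By Lemma~\ref{L:antipode}, $u(z,\bar x)\le u(x,\bar x)\le h$. So Proposition~\ref{P:comparison} applies to the pair $(z,\bar x)$. Together with \eqref{E:thin}, and since $K$ depends only on $f^1$ and $r_1$, it gives
$$
\lambda\,|Z_{Kh}(\bar x)|\lesssim h^{n_1}\,|\bar Z_{Kh}(x)|.
$$
The conditions $\bar x^1=-x^1$ and $h>u(x,\bar x)$ are unchanged when the two variables are exchanged. Hence the dual inequality also holds, with the same $K$:
$$
\lambda\,|\bar Z_{Kh}(x)|\lesssim h^{n_1}\,|Z_{Kh}(\bar x)|.
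$$
Both volumes are positive and finite, so multiplying the two inequalities yields $\lambda\lesssim h^{n_1}$. Letting $h\downarrow u(x,\bar x)$ proves \eqref{E:main}. In particular $u(x,\bar x)>0$ whenever $\bar x\in\Cut(x)$, which is the last assertion of the theorem. \qed

\section{Proof of Corollary~\ref{C:regularity} (Injectivity and continuity)}\label{S:regularity}

We first derive from Proposition~\ref{P:comparison} a form of the engulfing property of sections. The idea of packing many shrunken sets into one of comparable mass is used in \cite[Section~3]{JS} for doubling measures on $\R^n$.

\begin{lemma}[\bf Engulfing]\label{L:engulf}
Assume \eqref{E:MA}. If $x_0,x_1\in Z_0(\bar x)$, then $u(x_1,\bar y)\lesssim\lambda^{-2}\,u(x_0,\bar y)$ for all $\bar y\in M$.
\end{lemma}

\begin{proof}
Fix $h>u(x_0,\bar y)$. Let $z$ be the midpoint of a $c$-segment from $x_0$ to $x_1$ with respect to $\bar x$. By Lemma~\ref{L:segment}, $u(z,\bar x)=0$ and
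\begin{equation}\label{E:both}
u(x_0,\cdot)+u(x_1,\cdot)\le2u(z,\cdot)\le4h\qquad\text{on }\bar Z_{2h}(z).
\end{equation}
Proposition~\ref{P:comparison}, applied to $(x_0,\bar x)$ and then to $(z,\bar x)$, gives
\begin{equation}\label{E:twice}
\lambda^2\,|\bar Z_{4h}(x_0)|\lesssim\lambda\,|Z_{2h}(\bar x)|\lesssim|\bar Z_{2h}(z)|.
\end{equation}

Let $W,V\subset Q_{x_0}$ be the preimages of $\bar Z_{2h}(z)$ and $\bar Z_{4h}(x_0)$ under $\cexp_{x_0}$, and write $\bar y=\cexp_{x_0}\,q_0$. The set $V$ contains $W$ and $q_0$, and is convex by the dual of \eqref{E:convex}. So it contains $W_t:=(1-t)q_0+tW$. By Lemma~\ref{L:shrink} and \eqref{E:twice},
$$
\int_{W_t}J\gtrsim\lambda^2\int_VJ>0\qquad\text{for }\tfrac12\le t\le1.
$$
Hence, for some positive integer $N\lesssim\lambda^{-2}$, the sets $W_{j/(2N)}$ with $N\le j\le2N$ are not pairwise disjoint. Say $W_s$ meets $W_t$, where $t-s\ge1/(2N)$. Then there are $q,q'\in W$ with
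$$
q'=\sigma q_0+(1-\sigma)q,\qquad\sigma:=1-\frac st\ge\frac1{2N}.
$$

The function $g=[u(x_1,\cdot)-u(x_0,\cdot)]\circ\cexp_{x_0}$ is concave on $Q_{x_0}$ by Assumption~\ref{A:convex}, and $|g|\le4h$ on $W$ by \eqref{E:both}. Therefore $4h\ge g(q')\ge\sigma g(q_0)-4h$, so $g(q_0)\le16Nh$. This gives $u(x_1,\bar y)\le(16N+1)h$, and we let $h\downarrow u(x_0,\bar y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:regularity}]
We use Kantorovich duality \cite[Theorems~4.1 and 5.10]{V}: for a continuous cost on a compact metric space, optimal plans exist, and there is a pair $\phi,\bar\phi$ as in \eqref{E:dual} such that every optimal plan is concentrated on $\{u=0\}$. It follows that $\mu(A)\le\nu(\p^c\phi(A))$ and $\nu(A)\le\mu(\p^c\bar\phi(A))$ for compact $A$. The density bounds then give \eqref{E:MA}. By Theorem~\ref{T:main}, $c$ is smooth near $\{u=0\}$.

Fix $\bar x\in M$ and $x,y\in Z_0(\bar x)$. We claim that $x=y$. Given $v\in T_{\bar x}M$, put $\bar x_t=\exp_{\bar x}(tv)$ and choose $z_t\in Z_0(\bar x_t)$. Restrict $t$ to a sequence decreasing to $0$ along which $z_t$ converges, necessarily to some $z\in Z_0(\bar x)$. Since $u(z,\bar x)=u(z_t,\bar x_t)=0$, smoothness of $c$ near $(z,\bar x)$ gives
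\begin{align*}
u(z,\bar x_t)&\le u(z,\bar x_t)+u(z_t,\bar x)\\
&=c(z,\bar x_t)+c(z_t,\bar x)-c(z,\bar x)-c(z_t,\bar x_t)=O\big(t\dist(z,z_t)\big)=o(t).
\end{align*}
By Lemma~\ref{L:engulf}, both $u(x,\bar x_t)$ and $u(y,\bar x_t)$ are $o(t)$. On the other hand,
$$
u(x,\bar x_t)-u(y,\bar x_t)=t\,\big\langle D_{\bar x}c(x,\bar x)-D_{\bar x}c(y,\bar x),v\big\rangle+o(t).
$$
As $v$ is arbitrary, $D_{\bar x}c(x,\bar x)=D_{\bar x}c(y,\bar x)$. The map $D_{\bar x}c(\cdot,\bar x)$ is injective off $\Cut(\bar x)$, so $x=y$.

Thus every $Z_0(\bar x)$ is a single point, and dually so is every $\bar Z_0(x)$. The compact set $\{u=0\}$ is therefore the graph of a homeomorphism $T$ of $M$. Every optimal plan is concentrated on this graph, so $T$ pushes $\mu$ forward to $\nu$ and is the unique optimal map.
\end{proof}

\end{document}
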